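\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cantor}{2^\omega}
\newcommand{\D}{\mathcal D}
\newcommand{\leT}{\le_T}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ACR}{\mathsf{AC}_{\omega}(\R)}
\newcommand{\PSP}{\mathsf{PSP}}
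\newcommand{\CU}{\mathsf{CU}}
\newcommand{\OPreal}{\mathsf{OP}_{\mathrm{real}}}
\newcommand{\OPdeg}{\mathsf{OP}_{\mathrm{deg}}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Col}{Col}
\title{Order-preserving maps of the Turing degrees:\\
the perfect-set property suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in $\ZF$ that the perfect-set property alone makes every
order-preserving map of the Turing degrees either bounded or above the
identity on a cone. In particular, continuous uniformization can be deleted
from the hypotheses of Yu's theorem on Part~I of Martin's conjecture. The
proof also covers measure-preserving maps, non-invariant maps, and the
hyperdegrees. Its main step shows that the perfect-set property implies
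continuous uniformization on a perfect set for every relation with
uncountable domain. We also prove that the order-preserving case of Part~I
implies countable choice for reals, and is equivalent to it given the
perfect-set property. It does not imply the perfect-set property.
\end{abstract}

\section{Introduction and main statement}\label{sec:intro}

Our base theory is $\ZF$, and a real is a member of $\Cantor$. Between
reals, the symbol $\le$ stands for either Turing reducibility $\leT$ or
hyperarithmetic reducibility; the choice is arbitrary but fixed. The degree
of $x$ is $[x]$, the ordered set of degrees is $\D$, and a \emph{cone} is a
set of the form $\{y:y\ge z\}$. We study maps $\varphi:\Cantor\to\D$. A
function from reals to reals, or from degrees to degrees, gives such a map
by composition with $x\mapsto[x]$. We call $\varphi$ \emph{bounded} if one
degree lies above all its values, and \emph{above the identity on a cone} if
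$[y]\le\varphi(y)$ for all $y$ in some cone.

Part~I of Martin's conjecture predicts that, under determinacy, every
Turing-invariant function is constant in degree on a cone or above the
identity on a cone. Lutz and Siskind \cite{LS} proved this in
$\ZF+\AD+\DC_\R$ for two classes of functions. The \emph{order-preserving}
ones satisfy $x\le y\Rightarrow\varphi(x)\le\varphi(y)$. The
\emph{measure-preserving} ones lie above each fixed degree on some cone.
Yu \cite{Yu} showed that determinacy is not needed for the first class. His
result involves the following principles.

\begin{definition}\label{def:principles}
Perfect sets are understood to be nonempty.
\begin{enumerate}[label=(\roman*)]
\item $\PSP$: each set of reals is countable or has a perfect subset.
\item $\ACR$: each sequence of nonempty sets of reals has a choice function.
\item $\CU$: each relation on $\Cantor$ with domain $\Cantor$ is uniformized
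by a continuous function on some comeager $G_\delta$ set.
\item $\OPdeg$: each order-preserving map from Turing degrees to Turing
degrees is constant on a cone or above the identity on a cone. The principle
$\OPreal$ says the same of those maps that are induced by functions
$\Cantor\to\Cantor$.
\end{enumerate}
\end{definition}

Yu's main theorem \cite[Theorem~1.2]{Yu} derives $\OPdeg$ from
$\ACR+\PSP+\CU$. We remove $\CU$, determine exactly what $\ACR$ contributes,
and enlarge the class of maps.

\begin{definition}
A map $\varphi:\Cantor\to\D$ is \emph{eventually order preserving} if for
every $x$ there is $z$ such that $\varphi(x)\le\varphi(y)$ for all $y\ge z$.
\end{definition}

Both classes of Lutz and Siskind have this property. Invariance is not
required.

\begin{theorem}\label{thm:main}
Work in $\ZF+\PSP$, in either the Turing degrees or the hyperdegrees. Every
eventually order-preserving map $\varphi:\Cantor\to\D$ satisfies exactly one
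of the following:
\begin{enumerate}[label=(\roman*)]
\item $\varphi$ is bounded;
\item $\varphi$ is above the identity on a cone.
\end{enumerate}
If $\ACR$ also holds, then \textup{(i)} is equivalent to $\varphi$ being
constant on a cone. In particular, $\ZF+\ACR+\PSP$ proves $\OPdeg$.
\end{theorem}

\begin{remark}[Earlier theorems as consequences]
The four numbered conclusions of \cite[Theorem~1.2]{Yu} follow from (ii) by
taking the degrees $\mathbf k$ and $\mathbf b$ there to be the base of the
cone. A measure-preserving map is unbounded, so the measure-preserving
theorem of \cite{LS} follows from $\PSP$ alone. For the hyperdegrees under
determinacy, measure-preserving functions are treated in \cite{LS} and
regressive functions in \cite{Lutz}. We have not seen the order-preserving
case stated for that structure.
\end{remark}

The uniformization that the proof needs is already a consequence of $\PSP$.
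A \emph{perfect family} for a relation $R\subseteq\Cantor\times\Cantor$ is a
pair of continuous maps $\alpha,\beta:\Cantor\to\Cantor$ such that $\beta$
is injective and $R(\beta(t),\alpha(t))$ holds for every $t$.

\begin{theorem}[Uniformization]\label{thm:unif}
Over $\ZF$, the principle $\PSP$ is equivalent to the statement that every
relation on $\Cantor$ with uncountable domain has a perfect family.
\end{theorem}

Applying $\PSP$ to $R$ itself does not prove this, since the resulting
perfect set may lie in a single section. Theorem~\ref{thm:unif} also answers,
for functions between sets of reals, the question of Carroy and Pequignot
\cite[Section~8.2.2]{CP} whether $\PSP$ implies the perfect function
property; see Corollary~\ref{cor:PFP}.

It is natural to ask whether the two remaining hypotheses are necessary. One
is and the other is not.

\begin{theorem}[The role of the hypotheses]\label{thm:sharp}
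\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\ZF+\OPreal$ proves $\ACR$. Hence $\OPreal$, $\OPdeg$ and $\ACR$ are
equivalent over $\ZF+\PSP$.
\item Each of $\ZF+\OPreal$ and $\ZF+\OPdeg$ is equiconsistent with $\ZFC$
plus an inaccessible cardinal. In contrast, the dichotomy between
\textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main} is consistent
relative to $\ZF$.
\item Relative to an inaccessible cardinal, it is consistent with $\ZF+\DC$
that $\PSP$ and $\CU$ both fail while every eventually order-preserving map
is constant on a cone or above the identity on a cone.
\end{enumerate}
\end{theorem}

Thus the choice hypothesis can also be dropped from Yu's equiconsistency
\cite[Theorem~1.4]{Yu}. We do not obtain a regularity property exactly
equivalent to $\OPdeg$, and we do not address Part~I for arbitrary invariant
functions or Part~II. For recent progress on a different class, the
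countable-to-one Borel functions, see Steifer \cite{Steifer}.

The new ingredient in Theorem~\ref{thm:main} is Theorem~\ref{thm:unif},
proved in Section~\ref{sec:unif}. From a failure of uniformization we
extract an ordinal rank on the reals, and the codes of well-orderings that
have minimal rank then violate $\PSP$. The other two ingredients come from
earlier work. Section~\ref{sec:coding} presents the four-real coding theorem
of Lutz and Siskind, which descends from Groszek--Slaman \cite{GS}, in a form
that works for both reducibilities. Section~\ref{sec:main} adapts the
continuous-decoder argument associated with Kihara in
\cite[Section~4.3]{LS} and used in \cite[Section~4]{Yu}.
Sections~\ref{sec:choice} and~\ref{sec:luzin} give applications and prove
Theorem~\ref{thm:sharp}.

\section{Uniformization from the perfect-set property}\label{sec:unif}

Write $N_\sigma$ for the cylinder of reals extending the string $\sigma$, and
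$\Phi_e$ for the $e$th Turing functional. Every perfect set is the range of a
continuous injection defined on $\Cantor$, obtained from the splitting nodes
of its tree.

\begin{lemma}[Codes]\label{lem:code}
If $\alpha,\beta:\Cantor\to\Cantor$ are continuous and $\beta$ is injective,
there is a real $k$ such that
\[
 \alpha(t)\leT k\oplus t\quad\text{and}\quad t\leT k\oplus\beta(t)
 \qquad(t\in\Cantor).
\]
\end{lemma}

\begin{proof}
By compactness, $\beta^{-1}$ is continuous on $\ran\beta$. Let $k$ code the
sets $\{(\sigma,\tau):\alpha[N_\sigma]\subseteq N_\tau\}$ and
$\{(\sigma,\tau):\beta^{-1}[N_\sigma]\subseteq N_\tau\}$.
\end{proof}

Let $\WO$ be the set of reals coding well-orderings of subsets of $\omega$,
and let $|w|$ be the order type coded by $w$. Let $\omega_1^a$ be the least
ordinal with no code computable from $a$. It is a surjective image of
$\omega$, so it is countable without any use of choice. The next lemma varies
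the classical construction of a set without perfect subsets from one code
for each countable ordinal.

\begin{lemma}[Ranks]\label{lem:rank}
Assume $\PSP$. Let $\rho:\Cantor\to\omega_1$ satisfy $\rho(x)\le\rho(y)$
whenever $x\leT y$. Then $\rho$ is bounded below $\omega_1$ on some perfect
set.
\end{lemma}

\begin{proof}
For $\xi<\omega_1$ put $m(\xi)=\min\{\rho(w):w\in\WO,\ |w|=\xi\}$, and let
\[
 S=\{w\in\WO:\rho(w)=m(|w|)\}.
\]
The map $w\mapsto|w|$ sends $S$ onto $\omega_1$. So $S$ is uncountable and
has a perfect subset $Q$.

By boundedness there is $v\in\WO$ with $|w|<|v|$ for all $w\in Q$. This
instance of boundedness needs no choice. The finite attempts to build a
member of $Q$ together with a descending sequence in it form a countable
well-founded tree. Its rank is countable and is at least $|w|$ for every
$w\in Q$.

Each $\xi<|v|$ has a code computable from $v$, namely an initial segment of
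$v$. Hence $m(\xi)\le\rho(v)$. It follows that $\rho(w)=m(|w|)\le\rho(v)$
for every $w\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
The uniformization statement, applied to $\{(a,a):a\in A\}$, gives $\PSP$.

Conversely, assume $\PSP$ and let $\dom R$ be uncountable. Fix a continuous
injection $j:\Cantor\to\dom R$. If $(\alpha,\beta)$ is a perfect family for
$\{(a,b):R(j(a),b)\}$, then $(\alpha,j\circ\beta)$ is one for $R$. We may
therefore assume $\dom R=\Cantor$. For each real $x$ define
\[
 C(x)=\{a:\text{there is }b\leT x\oplus a\text{ with }R(a,b)\}.
\]

\smallskip\noindent\emph{Some $C(x)$ is uncountable.}
Suppose not, and put
\[
 \rho(x)=\sup\{\omega_1^a:a\in C(x)\}.
\]
For a given $x$, the join $z$ of any enumeration of $C(x)$ satisfies
$\rho(x)\le\omega_1^z<\omega_1$. Also, $x\leT y$ implies
$C(x)\subseteq C(y)$. So Lemma~\ref{lem:rank} gives a perfect set $P$ and
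$\gamma<\omega_1$ with $\rho(x)\le\gamma$ for all $x\in P$.

Take a continuous injection $h:\Cantor\to P$ and a real $k$ with
$t\leT k\oplus h(t)$ for all $t$. Choose $a\ge_T k$ with $\omega_1^a>\gamma$.
Then choose $b$ with $R(a,b)$, and set $x=h(b)\in P$. We have
\[
 b\leT k\oplus x\leT x\oplus a.
\]
Thus $a\in C(x)$ and $\rho(x)>\gamma$, a contradiction.

\smallskip\noindent\emph{Extracting the family.}
Fix $x$ with $C(x)$ uncountable. The set
\[
 E=\{0^e1{}^\frown a:\Phi_e^{x\oplus a}\in\Cantor
       \text{ and }R(a,\Phi_e^{x\oplus a})\}
\]
maps onto $C(x)$, so it is uncountable and has a perfect subset. For some
$e$, that subset meets $N_{0^e1}$, and the intersection is perfect. Delete
the prefix $0^e1$ and write the resulting perfect set as the range of a
continuous injection $\beta$. Then $\alpha(t)=\Phi_e^{x\oplus\beta(t)}$ is
total and continuous, and $(\alpha,\beta)$ is a perfect family for $R$.
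\end{proof}

\begin{corollary}[The perfect function property]\label{cor:PFP}
Assume $\PSP$. If $A\subseteq\Cantor$ and $f:A\to\Cantor$ has uncountable
range, then $f$ is continuous and injective on a perfect subset of $A$.
\end{corollary}

\begin{proof}
Let $(\alpha,\beta)$ be a perfect family for $\{(f(b),b):b\in A\}$. Since
$f\circ\alpha=\beta$, the map $\alpha$ is injective, and
$f=\beta\circ\alpha^{-1}$ on the perfect set $\ran\alpha$.
\end{proof}

\section{Coding by four points of a perfect set}\label{sec:coding}

This section uses only $\ZF$. For Turing reducibility, the following lemma is
\cite[Theorem~4.3]{LS}. We include a proof to show that it also holds for
hyperarithmetic reducibility. The standard facts about $\Pi^1_1$ sets that we
use are in \cite{Sacks} and require no choice.

\begin{lemma}[Lutz--Siskind coding]\label{lem:coding}
Let $P$ be perfect, let $B\subseteq P$ be dense in $P$, and suppose $b\le c$
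for every $b\in B$. For every real $x$ there are $y_0,\dots,y_3\in P$ with
\[
 x\le c\oplus y_0\oplus y_1\oplus y_2\oplus y_3.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be $\Sigma^0_1$ in the Turing case and $\Pi^1_1$ in the
hyperarithmetic case. List the partial functions from $\omega$ to $2$ with
$\Gamma(c)$ graph as $(\theta_e)_{e\in\omega}$, so that the relation
$\theta_e(n)=i$ is $\Gamma(c)$. The total ones are exactly the reals
$\le c$. Call $e$ an \emph{index} of $b$ if $\theta_e=b$. All choices from
$B$ below are made by least index. For distinct reals $u,v$, let
$\Delta(u,v)$ be their first difference. For every $b\in B$:
\begin{enumerate}[label=(\alph*)]
\item there are $b^*\in B\setminus\{b\}$ with $\Delta(b,b^*)$ arbitrarily
large;
\item for every $m$ and all sufficiently large $\ell$, if $e\le m$ and
$\theta_e$ is defined and agrees with $b$ below $\ell$, then $\theta_e=b$.
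\end{enumerate}
Here (b) holds because each of the finitely many $\theta_e\ne b$ with
$e\le m$ is somewhere undefined or different from $b$.

\smallskip\noindent\emph{Construction.}
We define $b_{i,s}\in B$ for $i<4$ and $s\in\omega$, and numbers $n_s$. Start
with arbitrary $b_{i,0}$ and $n_0=0$. The numbers $0,1$ are \emph{active} at
even stages, and $2,3$ are active at odd stages. The other two numbers are
\emph{passive}.

At stage $s$, put $b_{i,s+1}=b_{i,s}$ for passive $i$. Let $j$ be the active
number with $j\equiv x(s)\pmod 2$, and let $j'$ be the other active number.
Using (a), choose $b_{j,s+1}\ne b_{j,s}$ so that
\[
 m_s=\Delta(b_{j,s},b_{j,s+1})
\]
is at least $n_s$ and at least the least index of each passive $b_{i,s}$.
Next choose $b_{j',s+1}\ne b_{j',s}$ so that
\[
 \ell_s=\Delta(b_{j',s},b_{j',s+1})
\]
exceeds $m_s$ and is large enough for (b), with $m=m_s$, for both passive
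reals. Set $n_{s+1}=\ell_s+1$.

For every $i$ we have $b_{i,s+1}\res n_s=b_{i,s}\res n_s$. So
$y_i=\lim_s b_{i,s}$ exists and lies in $P$. With $j,j'$ as at stage $s$,
\begin{equation}\label{eq:stage}
 \Delta(y_j,b_{j,s})=m_s<\ell_s=\Delta(y_{j'},b_{j',s}),
 \qquad y_i\res\ell_s=b_{i,s}\res\ell_s\quad(i\text{ passive}).
\end{equation}

\smallskip\noindent\emph{Decoding.}
Fix indices of $b_{0,0}$ and $b_{1,0}$. A \emph{record up to $s$} assigns
numbers $e_{r,i}$ and $d_{r,i}$ to each $r\le s$ and each $i$ active at
stage $r$, subject to three conditions.
\begin{enumerate}[label=(\arabic*)]
\item The numbers $e_{0,0},e_{0,1}$ are the two fixed indices.
\item The function $\theta_{e_{r,i}}$ is defined at all $n\le d_{r,i}$, and
its first difference from $y_i$ is at $d_{r,i}$.
\item If $r<s$ and $m,\ell$ are the minimum and maximum of the two numbers
$d_{r,\cdot}$, then for each $i$ active at stage $r+1$ we have
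$e_{r+1,i}\le m$, and $\theta_{e_{r+1,i}}$ is defined and agrees with $y_i$
below $\ell$.
\end{enumerate}
The least indices of the reals $b_{i,r}$ give records up to every $s$.
Conversely, \eqref{eq:stage} and (b) show by induction on $r$ that in any
record $e_{r,i}$ is an index of $b_{i,r}$. Hence, in any record up to $s$,
the bit $x(s)$ is the parity of the active $i$ for which $d_{s,i}$ is
smaller. Being a record is a $\Gamma$ property of finite objects relative to
$c\oplus y_0\oplus\dots\oplus y_3$. So the graph of the total function $x$
is $\Gamma$ in this join, which proves the lemma.
\end{proof}

\section{Perfect families and the proof of the main theorem}\label{sec:main}

For an eventually order-preserving map $\varphi$, define
\[
 R_\varphi(a,b)\quad\Longleftrightarrow\quad
 [a]\le\varphi(y)\text{ for all }y\ge b.
\]
The hypothesis on $\varphi$ gives
\begin{equation}\label{eq:domain}
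 \dom R_\varphi=\{a:[a]\le\varphi(x)\text{ for some }x\}.
\end{equation}
The reals below a given real are indexed by natural numbers, and a sequence
of reals is bounded by its join. So, in $\ZF$, the map $\varphi$ is bounded
if and only if $\dom R_\varphi$ is countable.

\begin{proposition}[$\ZF$]\label{prop:family}
If $\varphi$ is eventually order preserving and $R_\varphi$ has a perfect
family, then $\varphi$ is above the identity on a cone.
\end{proposition}

\begin{proof}
Let $(\alpha,\beta)$ be the family, and take $k$ from Lemma~\ref{lem:code}.
If $k\oplus t\le y$, then $\alpha(t)\le y$. Therefore
\begin{equation}\label{eq:below}
 [\beta(t)]\le\varphi(y)\qquad(k\oplus t\le y).
\end{equation}
Taking $t=y$ and using $y\leT k\oplus\beta(y)$, we obtain
\begin{equation}\label{eq:fixed}
 [y]\le[k]\vee\varphi(y)\qquad(y\ge k).
\end{equation}

It remains to show that $[k]\le\varphi(y)$ on a cone. Let $c$ be a real of
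degree $\varphi(k)$. The set $B=\{\beta(t):t\text{ is eventually }0\}$ is
dense in the perfect set $\ran\beta$. By \eqref{eq:below} with $y=k$, every
member of $B$ is $\le c$. Lemma~\ref{lem:coding} gives $t_0,\dots,t_3$ with
\[
 k\le c\oplus\beta(t_0)\oplus\dots\oplus\beta(t_3).
\]
Choose $z$ such that $\varphi(k)\le\varphi(y)$ for all $y\ge z$. If
$y\ge k\oplus z\oplus t_0\oplus\dots\oplus t_3$, then $\varphi(y)$ lies above
$[c]$ and, by \eqref{eq:below}, above each $[\beta(t_i)]$. Hence
$[k]\le\varphi(y)$, and \eqref{eq:fixed} gives $[y]\le\varphi(y)$.
\end{proof}

\begin{lemma}[$\ZF+\ACR$]\label{lem:bounded}
An eventually order-preserving map is bounded if and only if it is constant
on a cone.
\end{lemma}

\begin{proof}
Any two cones intersect, so a value taken throughout a cone bounds all other
values. Conversely, let $\varphi$ be bounded and enumerate $\dom R_\varphi$
as $(a_n)$. Choose $b_n$ with $R_\varphi(a_n,b_n)$. For every
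$y\ge\bigoplus_nb_n$, the degree $\varphi(y)$ is then the greatest value of
$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every cone is unbounded, so (i) and (ii) exclude each other. If (i) fails,
then $\dom R_\varphi$ is uncountable. Theorem~\ref{thm:unif} supplies a
perfect family for $R_\varphi$, and Proposition~\ref{prop:family} gives (ii).
The assertion under $\ACR$ is Lemma~\ref{lem:bounded}.
\end{proof}

\section{Applications, countable choice, and consistency strength}
\label{sec:choice}

Since $\ZF+\AD$ proves $\PSP$ and $\ACR$, Theorem~\ref{thm:main} applies
under $\AD$ without dependent choice. It also applies in models where $\CU$
is false.

\begin{corollary}\label{cor:ultra}
Let $L(\R)$ be computed in the L\'evy collapse of an inaccessible cardinal,
and let $U$ be $\mathcal P(\omega)/\mathrm{fin}$-generic over it. Then
$L(\R)[U]$ satisfies $\OPdeg$ but not $\CU$.
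\end{corollary}

\begin{proof}
This model satisfies $\DC$, and Di~Prisco and Todorcevic \cite{DT} proved
that it satisfies $\PSP$. So Theorem~\ref{thm:main} applies. Applying $\CU$
to characteristic functions shows that it implies the Baire property for all
sets of reals. The nonprincipal ultrafilter $U$ lacks this property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)} and \textup{(ii)}]
Assume $\OPreal$, and let $(A_m)_{m\in\omega}$ be nonempty sets of reals. Let
$n(x)$ be the largest $n\le\omega$ such that $x$ computes a member of $A_m$
for every $m<n$. Define
\[
 f(x)=0^{(n(x))},
\]
the $n(x)$th Turing jump of the empty set. This function preserves $\leT$ and
is bounded by $0^{(\omega)}$. By $\OPreal$ it is constant in degree on a
cone. The jumps $0^{(n)}$, for $n\le\omega$, have distinct degrees, so $n(x)$
is constant on that cone.

Finite choice shows that for each finite $n$ every cone contains an $x$ with
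$n(x)\ge n$. The constant must therefore be $\omega$. Fix $x$ with
$n(x)=\omega$, and select from each $A_m$ the member computed from $x$ by the
least program. This proves $\ACR$. The equivalences in (i) follow from
Theorem~\ref{thm:main} and the implication $\OPdeg\Rightarrow\OPreal$.

Yu \cite[Theorem~1.4]{Yu} proved that $\ZF+\ACR+\OPreal$ and
$\ZF+\ACR+\OPdeg$ are each equiconsistent with $\ZFC$ plus an inaccessible
cardinal. By (i), the axiom $\ACR$ is redundant in both theories. Finally,
Truss \cite{Truss} proved that $\ZF+\PSP$ is consistent relative to $\ZF$.
The dichotomy of Theorem~\ref{thm:main} holds in any model of that theory.
\end{proof}

\section{A model without the perfect-set property}\label{sec:luzin}

We prove Theorem~\ref{thm:sharp}(iii) by adding a Luzin set to the Solovay
model. The argument follows Solovay's construction of perfect sets of generic
filters \cite{Solovay}. The additional point is that all the filters must
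produce the same Luzin set, and we arrange this by re-enumerating that set
generically.

\subsection{The model}

Let $V\models\ZFC$ and let $\kappa$ be inaccessible in $V$. For
$\delta\le\kappa$, let $\mathbb L_\delta=\Col(\omega,{<}\delta)$, let
$\mathbb C_\delta$ be the poset of finite partial functions from
$\delta\times\omega$ to $2$, and put
$\mathbb Q_\delta=\mathbb L_\delta\times\mathbb C_\delta$. Let $G\times H$ be
$\mathbb Q_\kappa$-generic over $V$. We identify $H$ with its sequence
$(c_\xi)_{\xi<\kappa}$ of Cohen reals. Set
\[
 W=V[G][H],\qquad M_\delta=V[G\res\delta][H\res\delta],\qquad
 A=\{c_\xi:\xi<\kappa\}.
\]
Let $N=L(\R,A)$ be the least inner model of $W$ that contains all reals of
$W$ and has $A$ as an element. It satisfies $\ZF+\DC$, and each of its
elements is definable in $W$ from $A$, a real, and ordinals.

By the $\kappa$-chain condition, $\kappa=\omega_1^W$ and each real of $W$
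lies in some $M_\delta$ with $\delta<\kappa$. A meager $F_\sigma$ set coded
in $M_\delta$ omits $c_\xi$ for all $\xi\ge\delta$. Thus $A$ is uncountable
and meets every meager set in a countable set. This remains true in $N$,
which has the same reals. Every perfect set has a nowhere dense perfect
subset, so $A$ has no perfect subset. Being nonmeager, $A$ also lacks the
Baire property. Hence $\PSP$ and $\CU$ both fail in $N$.

We use two standard facts about the L\'evy collapse, valid over any model
$V_1$ of $\ZFC$ in which $\kappa$ is regular and uncountable
\cite[Section~10]{Kanamori}.
\begin{enumerate}[label=(\alph*)]
\item For $\delta<\kappa$, both $\mathbb L_\kappa\times\mathbb C_\delta$ and
$\Col(\omega,[\delta,\kappa))$ are forcing equivalent to $\mathbb L_\kappa$.
\item If $z$ is an $\omega$-sequence of ordinals in an
$\mathbb L_\kappa$-extension of $V_1$, then that extension is also an
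$\mathbb L_\kappa$-extension of $V_1[z]$.
\end{enumerate}

\subsection{Constructing a perfect family}

\begin{proposition}\label{prop:luzin}
If $\varphi\in N$ is eventually order preserving and unbounded, then
$R_\varphi$ has a perfect family in $N$.
\end{proposition}

\begin{proof}
Replace $V$ by an $M_\gamma$ containing the real parameter in the definition
of $\varphi$, and replace $A$ by $\{c_\xi:\xi\ge\gamma\}$. By (a), this
leaves $W$ an extension of the same form. We may thus assume that $\varphi$
is definable in $W$ from $A$ and parameters in $V$.

\smallskip\noindent\emph{A real without finite support.}
We claim that there are reals $a,b$ such that
\begin{equation}\label{eq:nosupport}
 R_\varphi(a,b),\quad\text{and}\quad
 a\notin V[F]\text{ for every finite }F\subseteq A.
\end{equation}
Suppose not. In $W$, the set $\dom R_\varphi$ is uncountable, while each
$V[F]$ has countably many reals. So we can choose finite sets
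$F_0\subseteq F_1\subseteq\cdots\subseteq A$ and pairs $(a_n,b_n)\in
R_\varphi$ with $a_n\in V[F_{n+1}]\setminus V[F_n]$.

Let $a$ have degree $\varphi(\bigoplus_nb_n)$. Then $a_n\le a$ for every $n$,
and $a\in\dom R_\varphi$ by \eqref{eq:domain}. Hence $a\in V[F]$ for some
finite $F\subseteq A$. By mutual genericity,
\[
 a_n\in V[F]\cap V[F_{n+1}]=V[F\cap F_{n+1}].
\]
For large $n$ we have $F\cap F_{n+1}\subseteq F_n$, a contradiction.

Choose an infinite successor ordinal $\delta<\kappa$, $\mathbb
Q_\delta$-names $\dot a,\dot b$ for such a pair, and a condition
$(p,q)\in(G\times H)\cap\mathbb Q_\delta$ that forces \eqref{eq:nosupport}
in $\mathbb Q_\kappa$.

\smallskip\noindent\emph{Generic re-enumeration.}
Let $\mathbb P$ consist of the pairs $(r,f)$ such that $r\le p$ in $\mathbb
L_\delta$ and $f$ is a finite partial injection from $\delta$ to $\delta$
with $f(\xi)=\xi$ for every coordinate $\xi$ mentioned by $q$. Order
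$\mathbb P$ by extension. Forcing with $\mathbb P$ over $M_\delta$ adds a
filter $g\subseteq\mathbb L_\delta$ and a permutation $\pi$ of $\delta$. Put
$H^\pi=(c_{\pi(\xi)})_{\xi<\delta}$.

Say that $(r',q')\in\mathbb Q_\delta$ \emph{fits} $(r,f)$ if $r'\le r$ and
$q'(\xi,n)=c_{f(\xi)}(n)$ whenever $\xi\in\dom f$ and $(\xi,n)\in\dom q'$.
In that case some extension of $(r,f)$ forces $(r',q')\in g\times H^\pi$,
because every cylinder contains $c_\zeta$ for infinitely many $\zeta<\delta$.
Moreover, every dense subset of $\mathbb Q_\delta$ in $V$ has a member
fitting $(r,f)$, because $(c_{f(\xi)})_{\xi\in\dom f}$ is Cohen generic over
$V$. Consequently $g\times H^\pi$ is $\mathbb Q_\delta$-generic over $V$, and
it contains $(p,q)$. Let $a^*,b^*\in M_\delta$ be $\mathbb P$-names for the
values it gives to $\dot a,\dot b$.

We check that $\mathbb P$ forces $a^*\notin M_\delta$. Suppose $(r,f)$ forces
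$a^*=u$, where $u\in M_\delta$. Then $u(n)=i$ holds if and only if some
condition fitting $(r,f)$ forces $\dot a(n)=i$. So $u\in V[F]$ for
$F=\{c_{f(\xi)}:\xi\in\dom f\}$. This is a finite set of terms of $H^\pi$,
contrary to the choice of $(p,q)$.

\smallskip\noindent\emph{A perfect set of filters.}
Let $\mathbb T$ consist of the functions $s:2^n\to\mathbb P$, for
$n=n_s\in\omega$. Put $s'\le s$ if $n_{s'}\ge n_s$ and
$s'(\sigma)\le s(\sigma\res n_s)$ for every $\sigma\in2^{n_{s'}}$. Only
countably many subsets of $\mathbb T$ lie in $M_\delta$, as seen from
$M_\delta[G]$. So $M_\delta[G]$ contains a filter $T\subseteq\mathbb T$
generic over $M_\delta$. The tail $H_\infty=H\res[\delta,\kappa)$ is generic
over $M_\delta[G]$, and therefore $T\times H_\infty$ is generic over
$M_\delta$.

For each real $t\in W$, let $K_t\subseteq\mathbb P$ be the filter generated
by $\{s(t\res n_s):s\in T\}$. Let $D\in M_\delta$ be dense and open in the
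product of $\mathbb P$ with the forcing for $H_\infty$. The pairs $(s,q')$
such that $(s(\sigma),q')\in D$ for all $\sigma\in2^{n_s}$ are dense, since
the finitely many $\sigma$ can be treated in turn. Hence $K_t\times H_\infty$
is generic over $M_\delta$ for \emph{every} $t$. Treating pairs of distinct
strings in the same way shows that $K_t\times K_{t'}$ is generic over
$M_\delta$ whenever $t\ne t'$.

Let $\beta(t)$ and $\alpha(t)$ be the values of $a^*$ and $b^*$ under $K_t$.
For each $n$, some $s\in T$ has all its values deciding the first $n$ bits of
both names. So $\alpha$ and $\beta$ are continuous. They are coded by reals
and hence belong to $N$. Since $a^*$ is forced to lie outside $M_\delta$,
mutual genericity makes $\beta$ injective.

\smallskip\noindent\emph{Verification of the relation.}
Fix $t\in W$, and let $g,\pi$ come from $K_t$. Put
$H_t=H^\pi{}^\frown H_\infty$. By the preceding two steps, $g\times H_t$ is
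$\mathbb L_\delta\times\mathbb C_\kappa$-generic over $V$. The range of $H_t$
is exactly $A$.

The cardinal $\kappa$ is regular in $V_1=V[H_\infty]$, and by (a), $W$ is an
$\mathbb L_\kappa$-extension of $V_1$. Since $\delta$ is a successor, $g$
makes it countable. So $V[g][H_t]=V_1[z]$ for an $\omega$-sequence $z\in W$
of ordinals. By (b) and (a), $W$ is a
$\Col(\omega,[\delta,\kappa))$-extension of $V[g][H_t]$. Thus $g$ extends to
a filter $G_t$ such that $G_t\times H_t$ is $\mathbb Q_\kappa$-generic over
$V$ and $V[G_t][H_t]=W$.

This generic filter produces the same model $W$ and the same set $A$ as
$G\times H$, so the definition of $\varphi$ yields the same map. It contains
$(p,q)$ and gives $\dot a,\dot b$ the values $\beta(t),\alpha(t)$. Therefore
$R_\varphi(\beta(t),\alpha(t))$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(iii)}]
The model $N$ satisfies $\ZF+\DC+\neg\PSP+\neg\CU$. Let $\varphi\in N$ be
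eventually order preserving. If $\varphi$ is bounded, it is constant on a
cone by Lemma~\ref{lem:bounded}. Otherwise Propositions~\ref{prop:luzin}
and~\ref{prop:family} show that it is above the identity on a cone.
\end{proof}

\end{document}
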